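\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hmargin=.95in,vmargin=.95in]{geometry}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathscr D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\GI}{{\Gamma_I}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Incompressible Constituents in a Fluid-Poroelastic-Structure Interaction: Semigroup Generation and Sharp Rates of Convergence}
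\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the inertial Biot-Stokes system in 3D with Beavers-Joseph-Saffman coupling. In a periodic slab, Avalos, Gurvich and Webster obtained a contraction semigroup for each storage coefficient $c>0$, and a weak solution for $c=0$ as a subsequential weak limit. We prove generation for every $c\ge 0$ on Lipschitz domains, and show that every weak solution is unique and satisfies the energy identity. We then determine how the semigroups behave as $c\searrow0$. They always converge strongly, uniformly on $0\le t<\infty$. They converge in the operator norm of the energy space, on bounded time intervals, if and only if the Biot-Willis constant $\alpha$ equals $1$. For $\alpha=1$ the error has exact order $c$ for data of merely finite energy, under a geometric condition that is needed only where the interface meets the outer boundary. If the interface is also smooth, as in the slab, this estimate holds uniformly for all time. For $\alpha\neq1$ there is no rate for finite energy data, and the rate for strong data with zero initial pressure is in general exactly $c^{1/2}$.
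\vskip.25cm
\noindent Keywords: fluid-poroelastic-structure interaction, Biot, Beavers-Joseph-Saffman, incompressible constituents, singular limit, semigroup methods
\vskip.25cm
\noindent {\em 2020 AMS MSC}: 74F10, 76S05, 35M13, 35B25, 47D06
\end{abstract}

\section{Introduction}

A viscous fluid that flows past a saturated, deformable porous body exchanges both mass and momentum with it. The basic linear model of this {\em filtration} couples the Stokes equations to Biot's equations of poroelasticity across an interface \cite{showfiltration}. In soft tissues and in many soils, the solid grains and the pore fluid are nearly incompressible. The {\em storage coefficient} $c$ (often written $c_0$) is then small, and it is common to set it to zero \cite{coussy,poroapps}. This removes the time derivative of the pore pressure, and so changes the type of the system.

Two questions follow. Is the system with $c=0$ still governed by a semigroup? And how large is the error made in setting $c=0$? The second question is delicate when inertia is retained. The neglected term is $cp_t$, while solutions of finite energy contain elastic waves of arbitrarily high frequency.

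{\bf In brief}: the degenerate system does generate a contraction semigroup, and the size of the error depends on the Biot-Willis constant $\alpha$. The limit is uniform over data of bounded energy precisely when $\alpha=1$. This is the value that poromechanics assigns to incompressible constituents \cite{poroapps}. For that value we prove an error bound of the optimal order $c$, with no loss of derivatives and, for smooth interfaces, no growth in time.

\subsection{Literature Review and Further Discussion}

Showalter \cite{showfiltration} treated the filtration problem with a slightly compressible free fluid, building on his theory of quasi-static poroelasticity \cite{show2000}. Cesmelioglu \cite{filtration2} considered the coupling to Navier-Stokes flow, and Bociu, \v Cani\'c, Muha and Webster \cite{multilayered} a model with a plate on the interface.

Our starting point is the paper of Avalos, Gurvich and Webster \cite{AGW}, set in two stacked, laterally periodic boxes. Its first main theorem gives a contraction semigroup for $c>0$. Its second gives weak solutions, with an energy inequality, for all $c\ge0$. The case $c=0$ is reached by weak compactness, as in \cite{bw}. In the same geometry, Avalos and Webster \cite{AW} proved uniqueness of weak solutions. They treat $c=0$ without a semigroup, and in that case they assume that the tangential trace of the elastic velocity is square integrable.

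Later work gives generation for the non-degenerate multilayered model \cite{ARW}, quasi-static weak solutions through singular limits \cite{LLW}, and strong solutions for a Navier-Stokes flow coupled to a poro-viscoelastic body with positive storage \cite{BHR}. For quasi-static poro(visco)elasticity, Lee \cite{Lee} has obtained error estimates of order $c$. We know of no earlier rate for the inertial filtration problem.

The present paper strengthens both main theorems of \cite{AGW}. Generation is extended to $c=0$ and to Lipschitz geometry, and uniqueness needs no condition on traces. These parts use standard tools. The resolvent problem is solved variationally, as in \cite{AGW}. Uniqueness uses Ladyzhenskaya's time-integrated test functions, which were applied to the dynamic Biot equations in \cite{BMS}.

The main contribution is the sharp analysis of the limit $c\searrow0$. A reciprocity identity of Betti-Graffi type writes the error as $c$ times the time derivative of a convolution of two pressures. It therefore suffices for each pressure to have half a time derivative in $L^2$. When $\alpha=1$ we obtain this half derivative by testing the momentum equation with gradient fields. If these fields are chosen to have zero normal traction on the interface, the resulting estimate involves only the dissipation. That is why it is uniform in time, although no decay of the semigroup is used. The elliptic lemmas in the Appendix rest on Widman's hole-filling argument \cite{widman} and on Savar\'e's method of translations \cite{savare}; see also \cite{brown,ebmeyer} for mixed boundary conditions.

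\subsection{Notation}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm over the region where the arguments are defined, and add the subscript $\GI$ for the interface. When complex functions occur, products and forms are extended {\em bilinearly}, while norms keep their usual meaning. A hat denotes the Laplace transform in time. We write $A\lesssim B$ if $A\le CB$. Unless stated otherwise, $C$ depends only on the geometry and on the physical constants other than $c$.

\subsection{Physical Configuration and Coupled Model}

The ambient space is $\R^3$ or $\mathbb T^2\times\R$. The Biot region $\Omega_b$ and the fluid region $\Omega_f$ are disjoint, bounded, connected Lipschitz domains. The interface $\GI$ is a nonempty set which is relatively open in both boundaries. The remaining parts $\Gamma_b=\partial\Omega_b\setminus\GI$ and $\Gamma_f=\partial\Omega_f\setminus\GI$ have positive area, and
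\begin{equation}\label{thick}
\text{area}\,(\Gamma_b\cap B(y,r))\gtrsim r^2\qquad (y\in\Gamma_b,\ 0<r\le1).
\end{equation}
Condition \eqref{thick} is used only for Theorem \ref{th:one}(I). On $\GI$, the unit normal $n$ points from $\Omega_f$ into $\Omega_b$, and $\xi_\tau=\xi-(\xi\cdot n)n$. The {\em slab} of \cite{AGW} is $\Omega_b=\mathbb T^2\times(0,1)$, $\Omega_f=\mathbb T^2\times(-1,0)$.

Fix $\rho_b,\rho_f,\lambda,\mu,\nu,k,\alpha,\beta>0$, and let $0\le c\le1$; the upper bound is only a normalization. With $D$ the symmetric gradient, put
\[
\sigma^E(u)=2\mu Du+\lambda(\dv u)I,\qquad \sigma_b=\sigma^E(u)-\alpha pI,\qquad \sigma_f=2\nu Dv-p_fI .
\]
The displacement $u$, pore pressure $p$, fluid velocity $v$ and fluid pressure $p_f$ satisfy
\begin{equation}\label{system}
\begin{cases}
\rho_bu_{tt}-\dv\sigma_b=F_b,\qquad (cp+\alpha\dv u)_t-k\Delta p=S&\text{in }\Omega_b,\\
\rho_fv_t-\dv\sigma_f=F_f,\qquad \dv v=0&\text{in }\Omega_f,
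\end{cases}
\end{equation}
with $u=0$, $p=0$ on $\Gamma_b$ and $v=0$ on $\Gamma_f$. Conservation of mass, balance of stresses and the Beavers-Joseph-Saffman law read
\begin{equation}\label{interface}
-k\partial_np=(v-u_t)\cdot n,\qquad \sigma_bn=\sigma_fn=-pn-\beta(v-u_t)_\tau\qquad\text{on }\GI .
\end{equation}

The sharp rate for $\alpha=1$ involves two further conditions. They are assumed only where stated.
\begin{itemize}
\item[(C)] Each point of $\partial\Omega_b$ is the center of a ball $O$ with the following property. There are sets $G,G'$, each equal to $\R^3$ or to a rotated open Lipschitz epigraph, and a nonempty open cone $\cC$ with vertex $0$, such that
\[
\Omega_b\cap O=G\cap G'\cap O,\quad \GI\cap O=\partial G\cap G'\cap O,\quad G+\cC\subset G,\quad G'-\cC\subset G'.
\]
\item[(S)] There is a smooth function $\varrho$ on the ambient space with $\varrho=0$ and $\nabla\varrho=n$ on $\GI$.
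\end{itemize}
Condition (C) holds for {\em every} Lipschitz $\Omega_b$ with $\dist(\GI,\Gamma_b)>0$: take one of $G,G'$ to be $\R^3$. Where $\GI$ and $\Gamma_b$ meet, it asks for an interior angle less than $\pi$, as in the creased domains of \cite{brown}. Condition (S) says that the interface is smooth. Both hold for the slab, and also for two stacked boxes with Dirichlet lateral walls.

\subsection{Energy Balance}

Let $a_E(u,\xi)=(\sigma^E(u),D\xi)$, and write $w=u_t$ and $z=(w,v)$. The energy and the rate of dissipation are
\begin{align*}
e&=\tfrac12\big[a_E(u,u)+\rho_b\|w\|^2+\rho_f\|v\|^2+c\|p\|^2\big],\\
\cD(z,p)&=k\|\nabla p\|^2+2\nu\|Dv\|^2+\beta\|(v-w)_\tau\|_\GI^2 .
\end{align*}
Smooth solutions satisfy
\begin{equation}\label{eident}
e(t)+\int_0^t\cD(z,p)=e(0)+\int_0^t\big[(F_b,w)+\langle F_f,v\rangle+\langle S,p\rangle\big].
\end{equation}

\section{Relevant Definitions and Main Results}

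\subsection{Operators and Spaces}

Let
\[
Q=\{q\in H^1(\Omega_b):q|_{\Gamma_b}=0\},\quad U=Q^3,\quad V=\{v\in H^1(\Omega_f)^3:\dv v=0,\ v|_{\Gamma_f}=0\}.
\]
Let $H$ be the closure of $V$ in $L^2$, and let $W=U\times V$. By the inequalities of Poincar\'e and Korn, $\|q\|_Q^2=k\|\nabla q\|^2$, $\|u\|_U^2=a_E(u,\bar u)$ and $\|Dv\|^2$ are equivalent to the squared $H^1$ norms. We let $K$ be the positive self-adjoint operator in $L^2(\Omega_b)$ of the form $k(\nabla p,\nabla q)$ on $Q$. It extends to an isometry $Q\to Q'$. We will often use the trace inequality
\begin{equation}\label{trace}
\|f\|_\GI^2\lesssim\|f\|\,\|f\|_{H^1}.
\end{equation}

For $z=(w,v)$ and $\psi=(\xi,\zeta)$ in $W$, and $q\in Q$, define
\begin{align*}
m(z,\psi)&=\rho_b(w,\xi)+\rho_f(v,\zeta),\\
d(z,\psi)&=2\nu(Dv,D\zeta)+\beta\big((v-w)_\tau,(\zeta-\xi)_\tau\big)_\GI,\\
b(\psi,q)&=\alpha(\dv\xi,q)+\big((\xi-\zeta)\cdot n,q\big)_\GI .
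\end{align*}
Let $E$ be a bounded extension operator from $H^1(\Omega_b)$ to $H^1$ of the ambient space. The divergence theorem gives
\begin{equation}\label{balt}
b(\psi,q)=-\alpha(\xi,\nabla q)-(\zeta,\nabla Eq)+(1-\alpha)(\xi\cdot n,q)_\GI .
\end{equation}
The last term is the reason for the special role of $\alpha=1$. We define $P\in\mathscr L(W,Q)$ by
\[
k(\nabla Pz,\nabla q)=-b(z,q)\qquad(q\in Q).
\]
Thus $Pz$ is the pressure that the velocities $z$ produce when $c=0$.

The {\em mechanical state} is $x=(u,z)=(u,w,v)$. It lies in
\[
X_0=U\times L^2(\Omega_b)^3\times H,\qquad \|x\|_{X_0}^2=\|u\|_U^2+m(z,\bar z).
\]
For $c>0$ the full state is $y=(x,p)\in X_c=X_0\times L^2(\Omega_b)$, with $\|y\|^2_{X_c}=\|x\|_{X_0}^2+c\|p\|^2$. For $c=0$ it is $y=x$. In both cases $e=\frac12\|y\|_{X_c}^2$. Initial data are written $y_0$, $x_0=(u_0,z_0)=(u_0,w_0,v_0)$ and $p_0$.

\subsection{Definition of Weak Solutions}

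Sources are called {\em admissible} if $F_b\in L^1(0,\infty;L^2(\Omega_b)^3)$, $F_f\in L^2(0,\infty;V')$ and $S\in L^2(0,\infty;Q')$. Sources given on a bounded interval are extended by zero. We put $\cF(\psi,q)=(F_b,\xi)+\langle F_f,\zeta\rangle+\langle S,q\rangle$.

\begin{definition}\label{weak}
Let $0<T\le\infty$. A weak solution on $(0,T)$ with datum $y_0\in X_c$ is a triple $(u,p,v)$ with
\[
u\in L^\infty(0,T;U),\quad u_t,\ \sqrt c\,p\in L^\infty(0,T;L^2),\quad p\in L^2(0,T;Q),\quad v\in L^\infty(0,T;H)\cap L^2(0,T;V),
\]
such that $u(0)=u_0$ and, with $z=(u_t,v)$,
\begin{align*}
&\int_0^T\big[-m(z,\psi_t)-c(p,q_t)-d((u-u_0,0),\psi_t)-b((u-u_0,0),q_t)\big]\\
&\quad+\int_0^T\big[a_E(u,\xi)+d((0,v),\psi)+b((0,v),q)-b(\psi,p)+k(\nabla p,\nabla q)\big]\\
&\qquad=m(z_0,\psi(0))+c(p_0,q(0))+\int_0^T\cF(\psi,q)
\end{align*}
for all compactly supported $(\psi,q)\in C^1([0,T);W\times Q)$.
\end{definition}

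This is the weak form of \cite{AGW}, with initial fluid content $cp_0+\alpha\dv u_0$. No trace of $u_t$ is assumed to exist.

\subsection{Statement of Main Results}

The operator $\cA_c$ is given in Definition \ref{domain} below.

\begin{theorem}\label{th:gen}
For every $c\in[0,1]$, including $c=0$, the operator $\cA_c$ generates a strongly continuous semigroup of contractions on $X_c$.
\end{theorem}

\begin{corollary}\label{coro}
For every $c\in[0,1]$, every $y_0\in X_c$ and all admissible sources there is exactly one weak solution. It satisfies $y\in C([0,\infty);X_c)$ and $\partial_t(u_\tau|_\GI)\in L^2(0,\infty;L^2(\GI))$, and the identity \eqref{eident} holds for every $t$. Without sources, $y(t)=e^{t\cA_c}y_0$.
\end{corollary}

We turn to the limit. Let $(x^c,p^c)$ be the solution with $c>0$ and datum $(x_0,p_0)$. Let $(x^0,p^0)$ be the solution with $c=0$, datum $x_0$ and the same sources. We measure their difference by
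\[
\mathsf E_c(T)=\sup_{0\le t<T}\|x^c(t)-x^0(t)\|_{X_0},\qquad
\mathsf D_c(T)=\int_0^T\cD(z^c-z^0,p^c-p^0)\,dt .
\]
For $p_0=0$ and no sources we also write
\[
\cE_c(t)x_0=x^c(t)-x^0(t),\qquad\text{so that}\quad\|\cE_c(t)\|_{\mathscr L(X_0)}\le2 .
\]
The choice $p_0=0$ keeps the initial fluid content fixed as $c\searrow0$, as is done in \cite{AGW}.

\begin{theorem}[Any $\alpha$]\label{th:strong}
Fix $x_0\in X_0$ and admissible sources. Let $p_0$ depend on $c$ in such a way that $\sqrt c\,\|p_0\|\to0$. Then $\mathsf E_c(\infty)^2+\mathsf D_c(\infty)\to0$ as $c\searrow0$. If there are no sources and $x_0\in\mathcal D(\cA_0)$, then
\begin{equation}\label{prepared}
\mathsf E_c(\infty)^2+\mathsf D_c(\infty)\lesssim c^2\|\cA_0x_0\|_{X_0}^2+c\|p_0-Pz_0\|^2 .
\end{equation}
\end{theorem}

The next two theorems are the central results. In both, the sources vanish.

\begin{theorem}[The case $\alpha=1$]\label{th:one}
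Let $\alpha=1$. By \eqref{balt}, $P$ then extends to a bounded map $L^2(\Omega_b)^3\times H\to Q$.
\begin{enumerate}
\item[(I)] There is $\eta>0$ such that $\sup_{t\le T}\|\cE_c(t)\|_{\mathscr L(X_0)}\le C_Tc^{\eta}$ for every $T<\infty$.
\item[(II)] If {\rm(C)} holds, then for all $x_0\in X_0$, $p_0\in L^2(\Omega_b)$ and $T<\infty$,
\[
\mathsf E_c(T)\lesssim(1+T)\,c\,(\|x_0\|_{X_0}+\|p_0\|),\qquad \mathsf D_c(T)\lesssim(1+T)\,c\,(\|x_0\|_{X_0}+\|p_0\|)^2 .
\]
\item[(III)] If {\rm(C)} and {\rm(S)} hold, then for all such data
\[
\mathsf E_c(\infty)\lesssim c\,(\|x_0\|_{X_0}+\|p_0\|),\qquad \mathsf D_c(\infty)\lesssim c\,(\|x_0\|_{X_0}+\|p_0\|)^2 .
\]
\item[(IV)] These rates are optimal. If $p_0=0$ and $Pz_0\ne0$, then for every $T>0$ both $c^{-1}\mathsf E_c(T)$ and $c^{-1}\mathsf D_c(T)$ have positive lower limit as $c\searrow0$.
\end{enumerate}
\end{theorem}

The condition $Pz_0\neq0$ excludes only a proper closed subspace of $X_0$.

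\begin{theorem}[The case $\alpha\ne1$]\label{th:notone}
Let $\alpha\neq1$.
\begin{enumerate}
\item[(I)] There is $\varepsilon_0>0$ such that $\liminf_{c\searrow0}\sup_{t\le T}\|\cE_c(t)\|_{\mathscr L(X_0)}\ge\varepsilon_0$ for every $T>0$.
\item[(II)] There are $x_0\in\mathcal D(\cA_0)$ with $Pz_0|_\GI\ne0$. For each of them, with $p_0=0$ and $0<T\le\infty$, the ratio $c^{-1/2}\mathsf E_c(T)$ stays between two positive constants as $c\searrow0$.
\item[(III)] If $\GI$ is smooth near one of its points, the failure in {\rm(I)} is not confined to an initial layer. There are $\varepsilon_1,t_0\in(0,1)$ with $\sup_{t_0\le t\le1/t_0}\|\cE_c(t)\|_{\mathscr L(X_0)}\ge\varepsilon_1$ for all $c\in(0,1]$.
\end{enumerate}
\end{theorem}

Together, the parts (I) of these theorems show that for $0<T<\infty$,
\[
\lim_{c\searrow0}\ \sup_{t\le T}\|\cE_c(t)\|_{\mathscr L(X_0)}=0\quad\Longleftrightarrow\quad\alpha=1 .
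\]
For $\alpha\ne1$, the uniform boundedness principle shows that no rate of convergence is valid for all $x_0\in X_0$.

\begin{remark}
In the slab of \cite{AGW}, all the geometric hypotheses above are satisfied. For general Lipschitz configurations, we do not know whether (C) is necessary for the rate $c$, or whether (S) is necessary for uniformity in time.
\end{remark}

\section{Dynamics Operator}

We eliminate $p_f$ by using solenoidal test functions, whose normal trace on $\GI$ is left free. When $c=0$ we also eliminate $p$, by means of $P$. Put
\[
\mathfrak a(u,z,p;\psi,q)=a_E(u,\xi)+d(z,\psi)-b(\psi,p)+k(\nabla p,\nabla q)+b(z,q).
\]

\begin{definition}[Domain and action of $\cA_c$]\label{domain}
A state $y\in X_c$ belongs to $\mathcal D(\cA_c)$ if $z\in W$, $p\in Q$ (where $p:=Pz$ if $c=0$), and there are $\dot z\in L^2(\Omega_b)^3\times H$ and $\dot p\in L^2(\Omega_b)$ with
\begin{equation}\label{Adef}
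m(\dot z,\psi)+c(\dot p,q)+\mathfrak a(u,z,p;\psi,q)=0\qquad\text{for all }(\psi,q)\in W\times Q .
\end{equation}
Then $\cA_cy=(w,\dot z,\dot p)$ if $c>0$, and $\cA_0y=(w,\dot z)$.
\end{definition}

The value $\cA_cy$ is uniquely determined, since the test functions are dense in the corresponding $L^2$ spaces.

This operator encodes \eqref{system}--\eqref{interface}. Indeed, the divergence maps $\{\zeta\in H^1(\Omega_f)^3:\zeta|_{\Gamma_f}=0\}$ onto $L^2(\Omega_f)$. To see this, recall that it maps $H^1_0$ onto the functions of mean zero \cite[Ch.~III.3]{galdi}, and add one field with nonzero flux through $\GI$. By the closed range theorem there is a unique $p_f\in L^2(\Omega_f)$ such that \eqref{Adef}, with $-(p_f,\dv\zeta)$ added, holds for all these $\zeta$. Compactly supported test functions now give the differential equations, with $\dv\sigma_b$, $\dv\sigma_f$ and $\Delta p$ in $L^2$. The remaining test functions give \eqref{interface} in the sense of Green's formula.

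\section{Semigroup Generation: Theorem \ref{th:gen}}

\subsection{Dissipativity}
Take $(\psi,q)=(\bar z,\bar p)$ in \eqref{Adef}. The real parts of the two terms containing $b$ cancel, and we obtain
\begin{equation}\label{dissip}
\re(\cA_cy,\bar y)_{X_c}=-\cD(z,p)\le0 .
\end{equation}
Since $w$ is the first entry of $\cA_cy$, this also shows that the graph norm controls $(z,p)$ in $W\times Q$.

\subsection{Maximality}\label{max}
For $\re s>0$ let $M_s(z,\psi)=s\,m(z,\psi)+s^{-1}a_E(w,\xi)+d(z,\psi)$. The equation $(s-\cA_c)y=y_0$ is equivalent to $su=w+u_0$ together with
\begin{align}
M_s(z,\psi)-b(\psi,p)&=m(z_0,\psi)-s^{-1}a_E(u_0,\xi)&&(\psi\in W),\label{res1}\\
cs(p,q)+k(\nabla p,\nabla q)+b(z,q)&=c(p_0,q)&&(q\in Q).\label{res2}
\end{align}
The sum of the left sides is a bounded form on $W\times Q$. At $(\psi,q)=(\bar z,\bar p)$ its real part is at least $\re(s^{-1})\|w\|_U^2+\cD(z,p)$. It is thus coercive for every $c\ge0$. The Lax-Milgram theorem solves the system for any right side in $(W\times Q)'$. In particular $s-\cA_c$ is onto.

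A maximal dissipative operator on a Hilbert space is densely defined. The Lumer-Phillips theorem \cite[Section 1.4]{pazy} now proves Theorem \ref{th:gen}. \qed

\section{Weak Solutions}

\subsection{Proof of Corollary \ref{coro}}

{\em Uniqueness.} Consider a weak solution with zero data and sources. Put $\mathsf u=\int_0^tu$, $\mathsf z=\int_0^tz=(u,\int_0^tv)$ and $\mathsf p=\int_0^tp$. Use the test functions $(\psi,q)\int_t^T\chi$, with $(\psi,q)\in W\times Q$ fixed and $\chi\in C_c^\infty(0,T)$. By separability, for almost every $t$,
\[
m(\mathsf z_t,\psi)+c(\mathsf p_t,q)+\mathfrak a(\mathsf u,\mathsf z,\mathsf p;\psi,q)=0\qquad\text{for all }(\psi,q)\in W\times Q .
\]
We may take $(\psi,q)=(\mathsf z(t),\mathsf p(t))$, which does lie in $W\times Q$. This gives
\[
\frac12\frac{d}{dt}\big[m(\mathsf z,\mathsf z)+c\|\mathsf p\|^2+\|\mathsf u\|_U^2\big]+\cD(\mathsf z,\mathsf p)=0 .
\]
The bracket is locally absolutely continuous and vanishes at $t=0$. Hence $\mathsf z=0$ and $\mathsf p=0$.

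{\em Existence.} First let $y_0\in\mathcal D(\cA_c)$, and let the sources be smooth in time with compact support in $(0,\infty)$. By Section \ref{max} with $s=1$, there is a pair $(z_*,p_*)\in C_c^\infty((0,\infty);W\times Q)$ with
\[
m(z_*,\psi)+c(p_*,q)+\mathfrak a(w_*,z_*,p_*;\psi,q)=\cF(\psi,q).
\]
Let $y_*\in X_c$ be the corresponding state, with displacement $u_*=w_*$. Let $\tilde y$ be the classical solution of $\tilde y_t=\cA_c\tilde y+y_*-\partial_ty_*$ with $\tilde y(0)=y_0$. Set $y=\tilde y+y_*$ and $p=\tilde p+p_*$. Then $y$ is $C^1$ in $X_c$, the pair $(z,p)$ is continuous in $W\times Q$, $u_t=w$, and
\begin{equation}\label{strongform}
m(z_t,\psi)+c(p_t,q)+\mathfrak a(u,z,p;\psi,q)=\cF(\psi,q).
\end{equation}
Here the term with $p_t$ is absent if $c=0$. Integrating by parts in time shows that this is a weak solution. The choice $(\psi,q)=(z,p)$ gives \eqref{eident}. By Young's inequality, uniformly in $c$ and $T\le\infty$,
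\begin{equation}\label{apriori}
\sup_{t<T}\|y\|_{X_c}^2+\int_0^T\cD(z,p)\lesssim\|y_0\|_{X_c}^2+\|F_b\|^2_{L^1(0,T;L^2)}+\|F_f\|^2_{L^2(0,T;V')}+\|S\|^2_{L^2(0,T;Q')}.
\end{equation}

Now approximate general data and sources, and apply \eqref{apriori} to differences. The states converge uniformly in $X_c$. The quantities $p$, $v$ and $\partial_t(u_\tau|_\GI)$ converge strongly in $L^2(0,\infty)$ with values in $Q$, $V$ and $L^2(\GI)$, respectively. The weak form, \eqref{eident} and \eqref{apriori} all pass to the limit. \qed

\subsection{Proof of Theorem \ref{th:strong}}

Let $x_0\in\mathcal D(\cA_0)$, and let the sources be smooth with compact support in $(0,\infty)$. Apply \eqref{apriori} to the difference quotients of $(x^0,p^0)$ in time. This gives $p^0\in H^1(0,\infty;Q)$, and $p^0(0)=Pz_0$ by the construction above. Without sources it gives $\|p_t^0\|_{L^2(0,\infty;Q)}\lesssim\|\cA_0x_0\|_{X_0}$.

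Consequently $(x^c-x^0,p^c-p^0)$ is the weak solution with storage coefficient $c$, datum $(0,p_0-Pz_0)$ and the single source $S=-cp_t^0$. Estimate \eqref{apriori} yields \eqref{prepared}, and also the asserted convergence for these data. Convergence for general data follows by density, because \eqref{apriori} is uniform in $c$. \qed

\section{The Limit for $\alpha=1$: Theorem \ref{th:one}}

In this section $\alpha=1$ and there are no sources. For a solution put $\theta=Pz$, so that
\begin{equation}\label{theta}
k(\nabla\theta,\nabla q)=(w,\nabla q)+(v,\nabla Eq)\quad(q\in Q),\qquad cp_t+Kp=K\theta\quad\text{in }Q'.
\end{equation}
The function $\theta$ is bounded and continuous in $Q$. If $c=0$, then $p=\theta$. If $c>0$ and $p_0=0$, then $p=\cG*\theta$, where $\cG(t)=c^{-1}Ke^{-tK/c}$. By the spectral theorem there is $\kappa_0>0$ with
\begin{equation}\label{kernel}
\|\cG(t)\|_{\mathscr L(Q,L^2)}\lesssim(ct)^{-1/2}e^{-\kappa_0t/c},\qquad\text{so}\qquad\int_0^\infty\|\cG(t)\|_{\mathscr L(Q,L^2)}\,dt\lesssim1 .
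\end{equation}
In particular, for $p_0=0$,
\begin{equation}\label{pbound}
\|p(t)\|\lesssim\min\{1,(t/c)^{1/2}\}\,\|x_0\|_{X_0}.
\end{equation}
For $c>0$, the pair $(x^c,p^c)$ is also a weak solution of the degenerate system, with source $S=-cp^c_t=K(p^c-\theta^c)$. Thus \eqref{apriori} gives
\begin{equation}\label{consistency}
\mathsf E_c(T)^2+\mathsf D_c(T)\lesssim\int_0^T\|p^c-\theta^c\|_Q^2\,dt .
\end{equation}
This will suffice for $\mathsf D_c$. For the sharp bound on $\mathsf E_c$ we need an exact formula.

\subsection{A Reciprocity Identity}

On $X_0$ consider the symmetric form $[x,\tilde x]=m(z,\tilde z)-a_E(u,\tilde u)$. It satisfies
\[
\|x\|_{X_0}=\sup\{|[x,\tilde x]|:\|\tilde x\|_{X_0}\le1\}.
\]
For $L^2$-valued functions, let $(f\star g)(t)=\int_0^t(f(r),g(t-r))\,dr$ when $t>0$, and $(f\star g)(t)=0$ when $t\le0$.

\begin{lemma}\label{recip}
Let $p^c$ be the pressure for $c>0$ and datum $(x_0,0)$. Let $\tilde p^0$ be the pressure for $c=0$ and datum $\tilde x_0$. Then
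\begin{equation}\label{errorformula}
[\cE_c(t)x_0,\tilde x_0]=c\,\frac{d}{dt}(p^c\star\tilde p^0)(t).
\end{equation}
Moreover, the solution with datum $(0,p_0)$ satisfies $\sup_{t\ge0}\|x(t)\|_{X_0}\lesssim c\|p_0\|$ and $\int_0^\infty\cD\le\frac c2\|p_0\|^2$.
\end{lemma}

\begin{proof}
Let $(x,p)$ and $(\tilde x,\tilde p)$ be solutions with storage coefficients $c$ and $\tilde c$, and with data in the domains of the generators. Evaluate the first at time $r$ and the second at time $t-r$. By \eqref{strongform} and the symmetry of $a_E$ and $d$,
\begin{equation}\label{betti}
\frac{d}{dr}[x(r),\tilde x(t-r)]=b(\tilde z,p)-b(z,\tilde p)=c(p_t,\tilde p)-\tilde c(p,\tilde p_t).
\end{equation}
We integrate over $(0,t)$ in three cases.

For $c=\tilde c=0$ we get $[x^0(t),\tilde x_0]=[x_0,\tilde x^0(t)]$. For $c>0=\tilde c$ we get
\[
[x^c(t),\tilde x_0]-[x_0,\tilde x^0(t)]=c\int_0^t\langle p^c_t(r),\tilde p^0(t-r)\rangle\,dr .
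\]
By \eqref{theta}, $p_t^c\in L^2(0,t;Q')$ depends continuously on the datum. Both identities therefore extend to all data. When $p_0=0$ they give \eqref{errorformula}.

For $\tilde c=c$, the right side of \eqref{betti} is $c\frac d{dr}(p(r),\tilde p(t-r))$. The integrated identity again extends to all data. With $x_0=0$ and $\tilde p_0=0$ it reads $[x(t),\tilde x_0]=-c(p_0,\tilde p(t))$. Now \eqref{pbound} bounds $x(t)$, and \eqref{eident} bounds the dissipation.
\end{proof}

By linearity and the last assertion of the lemma, we may assume from now on that $p_0=0$ and $\|x_0\|_{X_0}\le1$.

\subsection{Half a Time Derivative of the Pressure}

Extended by zero to $t<0$, the function $\theta$ generally has a jump, and so is not in $H^{1/2}(\R;L^2)$. We first remove the jump. Let $A_f$ be the positive self-adjoint operator in $H$ of the form $2\nu\rho_f^{-1}(Dv,D\zeta)$ on $V$. Put
\[
z^\flat(t)=(e^{-t}w_0,\,e^{-tA_f}v_0),\qquad z^\sharp=(w^\sharp,v^\sharp)=z-z^\flat,\qquad\theta^\flat=Pz^\flat,\qquad\theta^\sharp=Pz^\sharp .
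\]
We extend $z^\sharp$ and $\theta^\sharp$ by zero to $t<0$. Let $s=\gamma+i\omega$ with $0<\gamma\le1$. After decreasing $\kappa_0$, the spectral theorem gives
\begin{equation}\label{flat}
\|\theta^\flat(t)\|_Q+t\|\theta_t^\flat(t)\|_Q\lesssim e^{-\kappa_0t},\qquad\|\hat z^\flat(s)\|+\|\hat\theta^\flat(s)\|_Q\lesssim(1+|s|)^{-1}.
\end{equation}

The transforms $(\hat u,\hat z,\hat p)$ solve \eqref{res1}--\eqref{res2}. Write $\cD_s=\cD(\hat z(s),\hat p(s))$. By Plancherel's theorem and \eqref{eident},
\begin{equation}\label{planch}
\int_\R\cD_s\,d\omega\le\pi,\qquad\int_\R\|\hat x(s)\|_{X_0}^2\,d\omega\le\frac\pi\gamma .
\end{equation}
The first bound is immediate for data in the domain, and follows in general by Fatou's lemma.

The fluid part of \eqref{res1} says that
\[
\rho_fs(\hat v^\sharp,\zeta)+2\nu(D\hat v^\sharp,D\zeta)=-\big(\beta(\hat v-\hat w)_\tau+\hat pn,\zeta\big)_\GI\qquad(\zeta\in V).
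\]
Let $N^2=(1+|s|)\|\hat v^\sharp\|^2+\|\hat v^\sharp\|_{H^1}^2$. Testing with the conjugate of $\hat v^\sharp$ and using \eqref{trace}, we get $N^2\lesssim\cD_s^{1/2}(1+|s|)^{-1/4}N$. Hence
\begin{equation}\label{fluid}
\|\hat v^\sharp(s)\|\lesssim(1+|s|)^{-3/4}\cD_s^{1/2}.
\end{equation}
The solid part says that
\[
\rho_b(s\hat w-w_0,\xi)=-a_E(\hat u,\xi)+\beta((\hat v-\hat w)_\tau,\xi)_\GI-(\nabla\hat p,\xi)\qquad(\xi\in U).
\]
Since $s\hat w^\sharp=s\hat w-w_0+w_0/(s+1)$, we obtain for $|s|\ge1$, with $h=1/|s|$,
\begin{equation}\label{solid}
|(\hat w^\sharp,\xi)|\lesssim h|a_E(\hat u,\xi)|+h\,(\cD_s^{1/2}+h)\|\xi\|_U .
\end{equation}

\begin{proposition}\label{half}
Assume {\rm(C)}. Then, for $c\in[0,1]$ and $\gamma\in(0,1]$,
\begin{equation}\label{halfest}
\int_\R|s|\,\|\hat\theta^\sharp(s)\|^2\,d\omega\lesssim C_\gamma,\qquad\|\theta^\sharp(t)-\theta^\sharp(t')\|\lesssim|t-t'|^{1/4}\quad(t,t'\in\R),
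\end{equation}
with $C_\gamma=1/\gamma$. If {\rm(S)} also holds, there is $c_*>0$ such that one may take $C_\gamma=1$ for all $c\in[0,c_*]$.
\end{proposition}

\begin{proof}
{\em Step 1: the bound with $C_\gamma=1/\gamma$.} By \eqref{theta}, $\hat\theta=(I+csK^{-1})\hat p$. For $|s|\le1$ this and \eqref{flat} give $\|\hat\theta^\sharp\|^2\lesssim\cD_s+1$. That range therefore contributes $O(1)$ to the integral.

Let $|s|\ge1$, $h=1/|s|$ and $R=\|\hat\theta\|_Q+\cD_s^{1/2}+h$. By \eqref{theta} and \eqref{flat},
\begin{equation}\label{gradients}
|(\hat w,\nabla q)|+|(\hat w^\sharp,\nabla q)|\lesssim R\|q\|_Q\qquad(q\in Q).
\end{equation}
Let $\|f\|=1$ and $\varphi=K^{-1}f$. Lemma \ref{approx} provides a smooth $\Phi$, vanishing near $\Gamma_b$, with
\begin{equation}\label{Phi}
\|\varphi-\Phi\|_{H^1}+h\|\Phi\|_{H^2}+h^2\|\Phi\|_{H^3}\lesssim h^{1/2}.
\end{equation}
By the definition of $P$,
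\[
(\hat\theta^\sharp,f)=(\hat w^\sharp,\nabla(\varphi-\Phi))+(\hat w^\sharp,\nabla\Phi)+(\hat v^\sharp,\nabla E\varphi).
\]
We estimate the three terms by \eqref{gradients}, by \eqref{solid} with $\xi=\nabla\Phi\in U$, and by \eqref{fluid}. The result is
\begin{equation}\label{core}
|s|^{1/2}\|\hat\theta^\sharp\|\lesssim R+h^{1/2}\sup_f|a_E(\hat u,\nabla\Phi)| .
\end{equation}
By \eqref{Phi}, the right side is at most a constant times $\|\hat x\|_{X_0}+\cD_s^{1/2}+h$. Now \eqref{planch} gives the claim.

{\em Step 2: the bound with $C_\gamma=1$.} Under (S), Lemma \ref{approx} also gives $n\cdot\sigma^E(\nabla\Phi)n=0$ on $\GI$. Since $\dv\sigma^E(\nabla\Phi)=(\lambda+2\mu)\nabla\Delta\Phi$, Green's formula becomes
\[
a_E(\hat w,\nabla\Phi)=-(\lambda+2\mu)(\hat w,\nabla\Delta\Phi)-(\hat w_\tau,\sigma^E(\nabla\Phi)n)_\GI .
\]
We have $\Delta\Phi\in Q$, so \eqref{gradients} applies to the first term. For the second,
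\[
\|\hat w_\tau\|_\GI\le\|(\hat v-\hat w)_\tau\|_\GI+\|\hat v\|_\GI\lesssim\cD_s^{1/2}.
\]
Thus $|a_E(\hat w,\nabla\Phi)|\lesssim R\|\Phi\|_{H^3}\lesssim h^{-3/2}R$. As $s\hat u=\hat w+u_0$, it follows that
\[
|a_E(\hat u,\nabla\Phi)|\lesssim h^{-1/2}R+h^{1/2}\lesssim h^{-1/2}R .
\]
So \eqref{core} gives $|s|^{1/2}\|\hat\theta^\sharp\|\lesssim R$.

It remains to bound $\|\hat\theta\|_Q$. On the spectral subspace where $K>c|s|$, use $\hat\theta=(I+csK^{-1})\hat p$. On its complement, use $\hat\theta=\hat\theta^\sharp+\hat\theta^\flat$ and $\|q\|_Q\le(c|s|)^{1/2}\|q\|$. We find
\[
|s|^{1/2}\|\hat\theta^\sharp\|\lesssim R\lesssim\cD_s^{1/2}+h+c^{1/2}|s|^{1/2}\|\hat\theta^\sharp\| .
\]
For $c\le c_*$ the last term can be absorbed. Hence $|s|\|\hat\theta^\sharp\|^2\lesssim\cD_s+|s|^{-2}$. By \eqref{planch}, the integral of this over $|s|\ge1$ is bounded independently of $\gamma$.

{\em Step 3: H\"older continuity.} Letting $\gamma\searrow0$ in \eqref{fluid} and \eqref{planch} bounds $v^\sharp$ in $H^{3/4}(\R;L^2)\subset C^{1/4}(\R;L^2)$. The function $\theta^\sharp$ is bounded and $\theta^\sharp(0)=0$. So it remains to estimate
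\[
\big(P(w(t)-w(t'),0),f\big)=(w(t)-w(t'),\nabla\varphi)
\]
for $t,t'\ge0$ with $\varepsilon=|t-t'|\le1$. The momentum equation and the energy identity give $|(w(t)-w(t'),\xi)|\lesssim\varepsilon^{1/2}\|\xi\|_U$ for $\xi\in U$. Using \eqref{Phi} with $h=\varepsilon^{1/2}$, we get
\[
|(w(t)-w(t'),\nabla\varphi)|\lesssim h^{1/2}+\varepsilon^{1/2}h^{-1/2}=2\varepsilon^{1/4}.\qedhere
\]
\end{proof}

\subsection{The Sharp Upper Bounds: Parts (II) and (III)}

\begin{lemma}\label{conv}
Let $f\in C^1((0,\infty);L^2)$ satisfy $\|f(t)\|+t\|f'(t)\|\le e^{-\kappa_0t}$. Suppose that $g$ either satisfies the same hypothesis, or vanishes for $t\le0$ and satisfies $\|g(t)-g(t')\|\le|t-t'|^{1/4}$ on $\R$. Then $f\star g$ is Lipschitz on $\R$, with a constant depending only on $\kappa_0$.
\end{lemma}

\begin{proof}
In the first case, write
\[
(f\star g)(t)=\int_0^{t/2}\big[(f(r),g(t-r))+(f(t-r),g(r))\big]dr
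\]
and differentiate. The derivative has modulus at most $3$.

In the second case let $f_\varepsilon=f(\cdot+\varepsilon)$. Since $f_\varepsilon(0)=-\int_0^\infty f_\varepsilon'$,
\[
(f_\varepsilon\star g)'(t)=\int_0^\infty\big(f_\varepsilon'(r),g(t-r)-g(t)\big)dr .
\]
This has modulus at most $\int_0^\infty e^{-\kappa_0r}r^{-3/4}dr$. Let $\varepsilon\searrow0$.
\end{proof}

Let $\|\tilde x_0\|_{X_0}\le1$. In \eqref{errorformula} we have $p^c=\cG*(\theta^\sharp+\theta^\flat)$ and $\tilde p^0=\tilde\theta^\sharp+\tilde\theta^\flat$. This splits $p^c\star\tilde p^0$ into four terms.

The derivative of $(\cG*\theta^\sharp)\star\tilde\theta^\sharp$ has Laplace transform
\[
s\big(K(K+cs)^{-1}\hat\theta^\sharp(s),\ \hat{\tilde\theta}^\sharp(s)\big).
\]
The operator $K(K+cs)^{-1}$ is a contraction on $L^2$. By Proposition \ref{half} and the Cauchy-Schwarz inequality, the transform has $L^1(d\omega)$ norm $O(C_\gamma)$. By Fourier inversion, the derivative is $O(C_\gamma e^{\gamma t})$.

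Each of the other three terms contains a factor $\theta^\flat$ or $\tilde\theta^\flat$. Call such a factor $f$, and call the remaining factor $g$. Since $\cG(r)$ is symmetric, the term equals
\[
\int_0^\infty\big((\cG(r)f)\star g\big)(t-r)\,dr .
\]
Apply Lemma \ref{conv}, using \eqref{flat} and \eqref{halfest}. The integrand is Lipschitz in $t$ with constant $O(\|\cG(r)\|_{\mathscr L(Q,L^2)})$. By \eqref{kernel}, the term has Lipschitz constant $O(1)$. We have proved
\begin{equation}\label{finalE}
\|\cE_c(t)\|_{\mathscr L(X_0)}\lesssim c\,C_\gamma e^{\gamma t}.
\end{equation}

For the dissipation we use
\begin{equation}\label{defect}
\hat p-\hat\theta=-cs(K+cs)^{-1}\hat\theta .
\end{equation}
If $\Lambda$ is in the spectrum of $K$, then $\Lambda\gtrsim1$ and $|\Lambda+cs|^2\ge\Lambda^2+c^2|s|^2\ge2\Lambda c|s|$. Treating $\hat\theta^\sharp$ and $\hat\theta^\flat$ separately, and using \eqref{flat}, we get
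\[
\|\hat p-\hat\theta\|_Q^2\lesssim c|s|\,\|\hat\theta^\sharp\|^2+\frac{c^2}{1+c^2\omega^2}.
\]
The integral in $\omega$ is $O(cC_\gamma)$. By Plancherel's theorem and \eqref{consistency},
\begin{equation}\label{finalD}
\mathsf D_c(T)\lesssim c\,C_\gamma e^{2\gamma T}.
\end{equation}

Taking $\gamma=1/(1+T)$ in \eqref{finalE} and \eqref{finalD} proves (II). Under (S), letting $\gamma\searrow0$ proves (III) for $c\le c_*$. For $c>c_*$, part (III) follows directly from \eqref{apriori}.

\subsection{General Geometry: Part (I)}

Take $\gamma=1$. The spectral multiplier in \eqref{defect} has modulus at most $\min\{1,c|s|/\Lambda\}$. This is $O(c^{1/2})$ if $|s|\le c^{-1/2}$, and also if $\Lambda>|s|$. It remains to estimate, for $h=1/|s|<c^{1/2}$, the part of $\hat\theta$ in the spectral subspace where $K\le|s|$.

Let $\varphi$ lie in this subspace, with $\|\varphi\|_Q=1$. Then $\|K\varphi\|\le h^{-1/2}$. Lemma \ref{hole} gives $\xi\in U$ with $\|\nabla\varphi-\xi\|+h\|\xi\|_U\lesssim h^{2\eta}$. By \eqref{theta}, \eqref{flat}, \eqref{fluid} and \eqref{solid},
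\begin{align*}
|k(\nabla\hat\theta,\nabla\varphi)|&\lesssim|(\hat w^\sharp,\nabla\varphi-\xi)|+|(\hat w^\sharp,\xi)|+h^{3/4}\cD_s^{1/2}+h\\
&\lesssim h^{2\eta}\big(\|\hat x\|_{X_0}+\cD_s^{1/2}+h\big).
\end{align*}
Thus, for every $\omega$,
\[
\|\hat p-\hat\theta\|_Q\lesssim c^\eta\big(\|\hat x\|_{X_0}+\cD_s^{1/2}+|s|^{-1}\big).
\]
By \eqref{planch} and \eqref{consistency}, $\mathsf E_c(T)\lesssim e^Tc^\eta$.

\subsection{Optimality: Part (IV)}

Take $\tilde x_0=x_0$ in \eqref{errorformula}. The function $p^0$ is continuous in $Q$, with $p^0(0)=Pz_0\ne0$. We can therefore fix $t\in(0,T)$ with $(p^0\star p^0)(t)>0$. Integrating \eqref{errorformula} and using Theorem \ref{th:strong}, we find
\[
t\|x_0\|_{X_0}\,c^{-1}\mathsf E_c(T)\ge(p^c\star p^0)(t)\longrightarrow(p^0\star p^0)(t)>0 .
\]
Next, by \eqref{pbound} there is $\varepsilon>0$ such that $\|p^c(t)-p^0(t)\|\ge\frac12\|Pz_0\|$ for $t\le\varepsilon c$ and all small $c$. Hence $\mathsf D_c(T)\gtrsim\varepsilon c\|Pz_0\|^2$. This completes the proof of Theorem \ref{th:one}. \qed

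\section{The Limit for $\alpha\neq1$: Theorem \ref{th:notone}}

We argue on resolvents. In this section, $(z^c,p^c)$ and $(z^0,p^0)$ denote the solutions of \eqref{res1}--\eqref{res2} for the storage coefficients $c$ and $0$, with the same $x_0$ and with $p_0=0$. Their differences $z^\Delta=(w^\Delta,v^\Delta)=z^c-z^0$ and $p^\Delta=p^c-p^0$ satisfy
\begin{equation}\label{diff}
M_s(z^\Delta,\psi)=b(\psi,p^\Delta),\qquad cs(p^c,q)+k(\nabla p^\Delta,\nabla q)+b(z^\Delta,q)=0 .
\end{equation}
On $U$ we use the norm given by $|\xi|_s^2=\rho_b\|\xi\|^2+|s|^{-2}\|\xi\|_U^2$. The two displacements differ by $w^\Delta/s$, so
\begin{equation}\label{wdelta}
|w^\Delta|_s\le\|\hat\cE_c(s)x_0\|_{X_0}.
\end{equation}

Data will be built as follows. Let $\ell$ be a linear functional on $U$ with $|\ell(\xi)|\lesssim|\xi|_s$. By the Riesz theorem, $\ell(\xi)=\rho_b(\xi_0,\xi)+|s|^{-2}a_E(\xi_0,\xi)$ with $|\xi_0|_s\lesssim1$. Then $x_0=(-\xi_0/\bar s,\xi_0,0)$ satisfies $\|x_0\|_{X_0}\lesssim1$, and the right side of \eqref{res1} equals $\ell(\xi)$. We call $x_0$ {\em the datum with load $\ell$}.

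\subsection{Real Resolvents: Parts (I) and (II)}

Fix a smooth vector field $\mathbf a$ that vanishes near $\Gamma_b$, and let $g=\mathbf a\cdot n$ on $\GI$. Such functions $g$ are dense in $L^2(\GI)$. In this subsection constants may depend on $\mathbf a$.

Let $L\ge1$, $s=L/c$ and $h=1/s\le1/L$. The form $M_s$ is then symmetric and positive, and we put $\|\psi\|_s^2=M_s(\psi,\psi)$. By \eqref{trace} and \eqref{balt},
\begin{gather}
\|\xi\|_\GI\lesssim s^{1/2}|\xi|_s\le\|\psi\|_s,\qquad\|\zeta\|_\GI\lesssim h^{1/4}\|\psi\|_s,\label{tr2}\\
|b(\psi,q)-(1-\alpha)(\xi\cdot n,q)_\GI|\lesssim h^{1/2}\|\psi\|_s\|q\|_Q .\label{bapprox}
\end{gather}
In particular $|b(\psi,q)|\lesssim\|\psi\|_s\|q\|_Q$. Let $\delta=\dist(\cdot,\partial\Omega_b)$. The set $\{\delta<h\}$ has volume $O(h)$, so the boundary layer
\[
\psi_h=\big((1-\delta/h)_+\,\mathbf a,\ 0\big)\in W
\]
satisfies $\|\psi_h\|_s\lesssim1$.

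\begin{lemma}\label{lower}
There is $C$, independent of $c$, $L$, $T$ and $x_0$, such that
\[
s^{1/2}\Big(|(g,p^0)_\GI|-CL^{-1/4}\|p^0\|_Q\Big)\le C\Big(\sup_{t\le T}\|\cE_c(t)x_0\|_{X_0}+e^{-sT}\|x_0\|_{X_0}\Big).
\]
\end{lemma}

\begin{proof}
Take $\psi=z^\Delta$ and $q=p^c=p^\Delta+p^0$ in \eqref{diff}. This gives
\[
L\|p^c\|^2+\|p^\Delta\|_Q^2+\|z^\Delta\|_s^2=-k(\nabla p^\Delta,\nabla p^0)-b(z^\Delta,p^0).
\]
By Young's inequality, the left side is $O(\|p^0\|_Q^2)$. Then \eqref{trace} and \eqref{tr2} give
\[
\|p^c\|_\GI+\|v^\Delta\|_\GI\lesssim L^{-1/4}\|p^0\|_Q .
\]
Next take $\psi=\psi_h$ in \eqref{diff}. Note that
\[
M_s(z^\Delta,\psi_h)=M_s((w^\Delta,0),\psi_h)-\beta(v^\Delta_\tau,\mathbf a)_\GI,\qquad\|(w^\Delta,0)\|_s\lesssim s^{1/2}|w^\Delta|_s .
\]
With \eqref{bapprox}, this yields
\[
|1-\alpha|\,|(g,p^\Delta)_\GI|\lesssim s^{1/2}|w^\Delta|_s+L^{-1/4}\|p^0\|_Q .
\]
Since $p^0=p^c-p^\Delta$ and $\alpha\ne1$, the same bound holds for $|(g,p^0)_\GI|$. Multiply by $s^{1/2}$, and use \eqref{wdelta} together with
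\[
s\|\hat\cE_c(s)x_0\|_{X_0}\le\sup_{t\le T}\|\cE_c(t)x_0\|_{X_0}+2e^{-sT}\|x_0\|_{X_0}.\qedhere
\]
\end{proof}

{\em Proof of (I).} Choose $\mathbf a$ with $g\neq0$. Define $\varphi\in Q$ by $k(\nabla\varphi,\nabla q)=(g,q)_\GI$ for $q\in Q$. Traces of functions in $Q$ are dense in $L^2(\GI)$, so $\varphi\ne0$. Let $\ell(\xi)=(\xi\cdot n,\varphi)_\GI$. By \eqref{tr2} we may take $x_0$ to be the datum with load $h^{1/2}\ell$. The pair $(z,p)=s^{1/2}(z^0,p^0)$ satisfies
\[
M_s(z,\psi)-b(\psi,p)=\ell(\xi),\qquad k(\nabla p,\nabla q)+b(z,q)=0 .
\]
Let $N^2=\|z\|_s^2+\|p\|_Q^2$. Testing with $(z,p)$ gives $N^2=\ell(w)\lesssim N$. Testing with $\psi_h$ gives $\|\varphi\|_Q^2=(g,\varphi)_\GI\lesssim N$. So $N$ is bounded above and below by positive constants. By \eqref{bapprox},
\[
(g,p)_\GI=k(\nabla p,\nabla\varphi)=-b(z,\varphi)=-(1-\alpha)N^2+O(h^{1/2}).
\]
Fix $L$ large. The left side in Lemma \ref{lower} is then bounded below by a positive constant independent of $c$ and $T$. Since $\|x_0\|_{X_0}\lesssim1$ and $e^{-LT/c}\to0$, part (I) follows.

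{\em Proof of (II).} For the datum just constructed, $(s-\cA_0)^{-1}x_0$ lies in $\mathcal D(\cA_0)$ and its pressure has nonzero trace. So data as in (II) exist.

Let $x_0$ now be any such datum. The upper bound is \eqref{prepared}. For the lower bound we may take $T<\infty$. Choose $\mathbf a$ with $(g,Pz_0)_\GI\ne0$. As $s\to\infty$, we have $s(s-\cA_0)^{-1}x_0\to x_0$ in the graph norm, and therefore $sp^0\to Pz_0$ in $Q$. For $L$ large and fixed, the left side in Lemma \ref{lower} is thus at least a positive multiple of $s^{-1/2}=(c/L)^{1/2}$. The exponential term is $o(c^{1/2})$, and (II) follows.

\subsection{Waves at Normal Incidence: Part (III)}

Fix $c\in(0,1]$, and let $s=1+i\omega$ with $\omega\to+\infty$. Let $\chi$ be a real smooth cutoff, supported near the smooth point of $\GI$, with $\chi|_\GI\ne0$. We choose its support so small that it misses $\Gamma_b$ and that $\delta=\dist(\cdot,\partial\Omega_b)$ is smooth on its intersection with $\overline{\Omega_b}$. Put
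\[
\kappa=\omega\sqrt{\frac{\rho_b}{\lambda+2\mu}},\qquad\varphi_1=\frac\chi\kappa\sin\kappa\delta,\qquad\varphi_2=\frac\chi\kappa\cos\kappa\delta,\qquad\psi_j=(\nabla\varphi_j,0).
\]
Since $|\nabla\delta|=1$, we have $\nabla\varphi_j=O(1)$ and $\nabla\Delta\varphi_j=-\kappa^2\nabla\varphi_j+O(\kappa)$, uniformly in $\Omega_b$. Hence
\[
s\rho_b\nabla\varphi_j-s^{-1}\dv\sigma^E(\nabla\varphi_j)=O(1).
\]
On $\GI$ we have $\varphi_1=0$, $\nabla\varphi_1=\chi n$, and
\[
\sigma^E(\nabla\varphi_1)n=O(1),\qquad\sigma^E(\nabla\varphi_2)n=-(\lambda+2\mu)\kappa\chi n+O(1).
\]
In particular $d(\cdot,\psi_1)=0$. Green's formula gives, for all $z=(w,v)\in W$,
\begin{equation}\label{quasi}
|M_s(z,\psi_1)|\lesssim|w|_s,\qquad\Big|M_s(z,\psi_2)-(\lambda+2\mu)\frac\kappa s(w\cdot n,\chi)_\GI\Big|\lesssim|w|_s+d(z,\bar z)^{1/2}.
\end{equation}

Let $x_0$ be the datum with load
\[
\ell(\xi)=M_s(\psi_1,\psi)-\frac\alpha k\,b(\psi,\varphi_1)=M_s(\psi_1,\psi)+\frac{\alpha^2}k(\xi,\nabla\varphi_1).
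\]
This depends only on $\xi$, and it is $O(|\xi|_s)$ by \eqref{quasi}. By \eqref{balt}, the pair $z=z^0-\psi_1$, $p=p^0-\alpha\varphi_1/k$ satisfies
\[
M_s(z,\psi)=b(\psi,p),\qquad k(\nabla p,\nabla q)+b(z,q)=-(1-\alpha)(\chi,q)_\GI .
\]
Testing with the conjugates and taking real parts, we get
\[
N^2:=|w|_s^2+\rho_f\|v\|^2+\cD(z,p)\le|1-\alpha|\,|(\chi,p^0)_\GI| .
\]
The choice $\psi=\psi_2$ and \eqref{quasi} give $|(w\cdot n,\chi)_\GI|\lesssim N$. The choice $q=\chi$ then gives $|1-\alpha|\|\chi\|_\GI^2\lesssim N$. Therefore
\begin{equation}\label{p0big}
|(\chi,p^0)_\GI|\gtrsim1 .
\end{equation}

The pressure $p^c$ behaves differently. By \eqref{dissip}, the norms $\|p^c\|_Q$ and $\|w^c\|$ are bounded as $\omega\to\infty$. By \eqref{res2}, $cs(p^c,q)$ is then bounded for each $q\in C_c^\infty(\Omega_b)$. So $p^c\rightharpoonup0$ in $Q$. By compactness, $p^c\to0$ in $L^2(\Omega_b)$ and in $L^2(\GI)$.

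Now take $\psi=\psi_1$ and $q=\varphi_1$ in \eqref{diff}:
\begin{align*}
(1-\alpha)(\chi,p^\Delta)_\GI&=M_s(z^\Delta,\psi_1)+\alpha(\nabla p^\Delta,\nabla\varphi_1),\\
k(\nabla p^\Delta,\nabla\varphi_1)&=\alpha(w^\Delta,\nabla\varphi_1)-c(p^c,s\varphi_1).
\end{align*}
As $s\varphi_1=O(1)$, we conclude that $|(\chi,p^0)_\GI|\lesssim|w^\Delta|_s+o(1)$. With \eqref{p0big} and \eqref{wdelta}, this gives
\[
\liminf_{\omega\to\infty}\|\hat\cE_c(1+i\omega)\|_{\mathscr L(X_0)}\ge2\varepsilon_1
\]
for some $\varepsilon_1\in(0,1)$ independent of $c$. On the other hand,
\[
\|\hat\cE_c(1+i\omega)\|_{\mathscr L(X_0)}\le2t_0+2e^{-1/t_0}+\sup_{t_0\le t\le1/t_0}\|\cE_c(t)\|_{\mathscr L(X_0)} .
\]
Choosing $t_0$ with $2t_0+2e^{-1/t_0}\le\varepsilon_1$ completes the proof of Theorem \ref{th:notone}. \qed

\section{Appendix}

We prove the two elliptic approximation lemmas used for Theorem \ref{th:one}. The first step of the next proof is Savar\'e's translation argument \cite{savare}.

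\begin{lemma}\label{approx}
Assume {\rm(C)}. Let $\|f\|\le1$, $\varphi=K^{-1}f$ and $0<h\le1$. Then there is $\Phi\in C^\infty(\overline{\Omega_b})$ which vanishes near $\Gamma_b$ and satisfies \eqref{Phi}. If {\rm(S)} also holds, $\Phi$ can be chosen with $n\cdot\sigma^E(\nabla\Phi)n=0$ on $\GI$.
\end{lemma}

\begin{proof}
We may take $f$ real. Cover $\overline{\Omega_b}$ by finitely many balls $O$ as in (C), with $G=G'=\R^3$ for interior balls. Let $\chi\in C_c^\infty(O)$ belong to a subordinate partition of unity. Condition (C) implies that
\[
\partial\Omega_b\cap G\cap O\subset\Gamma_b,\qquad\Gamma_b\cap G'\cap O=\emptyset .
\]

{\em Step 1: translations.} Extend $\phi=\chi\varphi$, $f_1=\chi f/k-\nabla\varphi\cdot\nabla\chi$ and $f_2=\varphi\nabla\chi$ by zero outside $\Omega_b$. Then $\phi$ and $f_2$ are bounded in $H^1(G)$, $f_1$ is bounded in $L^2$, and
\[
(\nabla\phi,\nabla q)=(f_1,q)+(f_2,\nabla q)\qquad(q\in Q).
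\]
For small $a\in\cC$ put $\phi_a=\phi(\cdot+a)\in H^1(G)$. If $y\notin G'$, then the open set $y+\cC$ misses $G'$, so $\phi_a$ vanishes near $y$. Thus $\phi_a$ vanishes on $G\setminus\Omega_b$, and its restriction to $\Omega_b$ lies in $Q$.

Let $\Sigma=G\setminus(G+a)$, so that $\|\nabla\phi_a\|_G^2=\|\nabla\phi\|_G^2-\|\nabla\phi\|_\Sigma^2$. Expand the square and take $q=\phi_a-\phi$. This gives
\begin{align*}
\|\nabla(\phi_a-\phi)\|_G^2+\|\nabla\phi\|_\Sigma^2&=-2(\nabla\phi,\nabla(\phi_a-\phi))_G\\
&=-2(f_1,\phi_a-\phi)_G-2(f_2-f_2(\cdot+a),\nabla\phi_a)_G+2(f_2,\nabla\phi)_\Sigma .
\end{align*}
The first two terms on the right are $O(|a|)$. The set $\Sigma$ lies within distance $|a|$ of $\partial G$, so $\|f_2\|_\Sigma\lesssim|a|^{1/2}$. Young's inequality now gives $\|\phi_a-\phi\|_{H^1(G)}\lesssim|a|^{1/2}$.

{\em Step 2: mollification.} Fix $\varpi\in C_c^\infty(\cC)$, supported near the origin, with integral $1$. Set $\phi^h=\int\varpi(a)\phi_{ha}\,da$. This function is smooth and vanishes near $\Gamma_b$. By Step 1, $\|\phi^h-\phi\|_{H^1(G)}\lesssim h^{1/2}$. For $j\ge2$ we have, on $G$,
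\[
\nabla^j\phi^h=(-h)^{1-j}\int\nabla^{j-1}\varpi(a)\otimes\nabla(\phi_{ha}-\phi)\,da .
\]
Summing over the partition of unity, we obtain $\Phi_1$ with
\[
\|\varphi-\Phi_1\|_{H^1}\lesssim h^{1/2},\qquad\|\Phi_1\|_{H^j}\lesssim h^{3/2-j}\quad(2\le j\le5).
\]
This proves the first assertion.

{\em Step 3: removing the normal traction.} Assume (S). Let $\chi_0\in C_c^\infty(\R)$ equal $1$ near $0$, and put
\[
g=\nabla\varrho\cdot\sigma^E(\nabla\Phi_1)\nabla\varrho,\qquad\Psi=\frac{\varrho^2\chi_0(\varrho/h)}{2(\lambda+2\mu)}\,g .
\]
For $0\le j\le3$ we have $\|g\|_{H^j}\lesssim h^{-1/2-j}$ and $|\nabla^j(\varrho^2\chi_0(\varrho/h))|\lesssim h^{2-j}$. Hence $\|\Psi\|_{H^j}\lesssim h^{3/2-j}$. Like $g$, the function $\Psi$ vanishes near $\Gamma_b$. On $\GI$ we have $\nabla^2\Psi=(\lambda+2\mu)^{-1}g\,n\otimes n$, and therefore
\[
n\cdot\sigma^E(\nabla\Psi)n=g=n\cdot\sigma^E(\nabla\Phi_1)n .
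\]
So $\Phi=\Phi_1-\Psi$ has all the required properties.
\end{proof}

The second lemma needs neither (C) nor (S). Its proof uses hole-filling \cite{widman}.

\begin{lemma}\label{hole}
There is $\eta\in(0,1/8]$ with the following property. If $0<h\le1$ and $\varphi\in\mathcal D(K)$ satisfies $\|\varphi\|_Q\le1$ and $\|K\varphi\|\le h^{-1/2}$, then some $\xi\in H_0^1(\Omega_b)^3$ satisfies $\|\nabla\varphi-\xi\|+h\|\xi\|_U\lesssim h^{2\eta}$.
\end{lemma}

\begin{proof}
We may assume that $\varphi$ is real and $h$ is small; for $h$ bounded below, take $\xi=0$. Let $f=K\varphi$, $\delta=\dist(\cdot,\partial\Omega_b)$ and $I(r)=\int_{\{\delta<r\}}|\nabla\varphi|^2$.

For $y\in\partial\Omega_b$ and small $r$, write $B_r=B(y,r)\cap\Omega_b$. Let $\varphi_*=0$ if $B(y,2r)$ meets $\Gamma_b$. Otherwise let $\varphi_*$ be the mean of $\varphi$ over $B_{2r}$. If $\chi$ is a cutoff supported in $B(y,2r)$, then $\chi^2(\varphi-\varphi_*)\in Q$. Testing with it gives Caccioppoli's inequality. Combined with the Sobolev-Poincar\'e inequality, this yields
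\[
\int_{B_r}|\nabla\varphi|^2\lesssim r^{-2}\int_{B_{2r}}|\varphi-\varphi_*|^2+r^2\int_{B_{2r}}f^2\lesssim r^{-2}\|\nabla\varphi\|^2_{L^{6/5}(B_{\Lambda r})}+r^2\int_{B_{2r}}f^2,
\]
where $\Lambda\ge3$ depends only on $\Omega_b$. When $\varphi_*=0$, the Sobolev-Poincar\'e inequality applies because, by \eqref{thick}, $\varphi$ vanishes on a part of $\partial\Omega_b\cap B(y,3r)$ of area $\gtrsim r^2$.

Let $0<\varepsilon<1/2$. The set $B_{\Lambda r}\cap\{\delta<\varepsilon r\}$ has volume $O(\varepsilon r^3)$. Apply H\"older's inequality separately on this set and on the rest of $B_{\Lambda r}$. Then sum over a maximal $r/2$-separated set of points $y\in\partial\Omega_b$. We obtain, with $C_1\ge1$ independent of $\varepsilon$,
\[
I(\varepsilon r)\le C_1\big[\varepsilon^{2/3}I(\Lambda r)+I(\Lambda r)-I(\varepsilon r)+r^2\|f\|^2\big].
\]
Fix $\varepsilon$ with $C_1\varepsilon^{2/3}\le1/2$. Then
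\[
I(\varepsilon r)\le\frac{C_1+1/2}{C_1+1}\,I(\Lambda r)+r^2\|f\|^2 .
\]
Iteration gives $\eta\in(0,1/8]$ such that $I(r)\lesssim(r/R)^{16\eta}\big(I(R)+R^2\|f\|^2\big)$ for $r\le R$ and $R$ small. With $R=h^{1/2}$ we obtain $I(2h^{3/4})\lesssim h^{4\eta}$.

Finally let $\xi=\min\{1,(h^{-3/4}\delta-1)_+\}\nabla\varphi$. Then $\|\nabla\varphi-\xi\|^2\le I(2h^{3/4})\lesssim h^{4\eta}$. The interior $H^2$ estimate for the Laplacian gives $\|\nabla\xi\|\lesssim\|f\|+h^{-3/4}\|\nabla\varphi\|\lesssim h^{-3/4}$. Hence $h\|\xi\|_U\lesssim h^{1/4}\le h^{2\eta}$.
\end{proof}

\end{document}
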